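\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Skein modules of Dehn fillings]{An elementary proof of Kitaeff's theorem on skein modules of Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the Kauffman bracket skein module of a knot exterior is finitely generated over the skein algebra of its boundary. Kitaeff proved that the skein module of almost every Dehn filling then has the same dimension over $\Q(A)$ as at almost every root of unity. His proof depends on the finiteness theorem of Belletti and Detcherry for manifolds with boundary. We replace that theorem by a short trace computation and a count of ranks. For knots in $\mathbb{S}^3$, the only theorem of skein theory that we quote is the product-to-sum formula. Two classical facts about characters extend the proof to all manifolds with torus boundary.
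\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Kauffman bracket skein module}
All 3-manifolds below are compact, connected and oriented. Given such a manifold $M$ and a commutative ring $R$ with a chosen unit $A$, the skein module $S(M,R)$ of Przytycki \cite{Prz} and Turaev \cite{Tur} is generated over $R$ by the isotopy classes of framed links in $M$, with the relations
$$
L_\times = A\,L_0 + A^{-1}L_\infty, \qquad L\sqcup \bigcirc = -(A^2+A^{-2})\,L .
$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$. We write $S(M)$ when $R=\Q(A)$, and $S_\zeta(M)$ when $R=\C$ and $A=\zeta$. The presentation shows that skein modules commute with change of coefficients: $S(M,R')=S(M,R)\otimes_R R'$ for any commutative $R$-algebra $R'$.

For closed $M$, the space $S(M)$ has finite dimension (see \cite{GJS,BD,JR,Bel}). Detcherry, Kalfagianni and Sikora \cite{DKS} study this dimension by comparing it with that of $S_\zeta(M)$ at roots of unity, under a hypothesis called tameness. Kitaeff \cite{Kit} obtained the comparison for a family of Dehn fillings without assuming tameness.

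\subsection{Setting}
From now on $\partial M$ is a torus, and $M(r)$ is the Dehn filling of slope $r$. The main example is the exterior $E_K$ of a knot $K\subset\mathbb{S}^3$. Stacking turns $S(\partial M,R):=S(\partial M\times I,R)$ into an algebra, which acts on $S(M,R)$ on the left by inserting links in a collar of the boundary. The hypothesis of \cite{Kit} is:
\begin{equation}\label{Cond}\tag{$\star$}
S(M,\Q[A^{\pm1}]) \text{ is a finitely generated } S(\partial M,\Q[A^{\pm1}])\text{-module.}
\end{equation}
By a theorem of L\^e \cite[Theorem 2]{Le}, it holds for exteriors of two-bridge knots.

\subsection{The result}
We give a new proof of the following theorem.

\begin{theorem}\cite[Theorem 1.7]{Kit}\label{Thm:Main}
Assume \eqref{Cond}. For every slope $r$ outside a finite set,
$$
\dim_{\Q(A)} S(M(r)) = \dim_\C S_\zeta(M(r)) < \infty
$$
for all but finitely many $\zeta\in\C^*$. In particular, this holds for almost all primitive $2N$-th roots of unity with $N$ odd.
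\end{theorem}

As in \cite{Kit}, the excluded values of $\zeta$ may depend on $r$.

The difficult step is to show that each generator of the skein module of $M$ is killed by a non-zero skein of the boundary. Detcherry \cite{Det} observed that this is immediate if the module is finitely generated over the polynomials in one boundary curve. Under \eqref{Cond} alone, Kitaeff takes it from \cite[Corollary 1.7]{BD}, a consequence of the finiteness theorem for manifolds with boundary.

We prove this step directly. We show that the annihilators exist as soon as \emph{one} character of the boundary torus fails to extend over $M$ (Lemma \ref{Lem:Ann}), and for a knot we write such a character down (Lemma \ref{Lem:Knot}). The proof then ends with a short form of Detcherry's elimination argument.

Section \ref{Sec:Main} contains the whole proof for knots in $\mathbb{S}^3$. In Section \ref{Sec:General} we treat an arbitrary $M$ and compare the argument with earlier work.

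\section{Theorem \ref{Thm:Main} for knot exteriors}\label{Sec:Main}
Put $R=\C[A^{\pm1}]$, $\cT=S(\partial M,R)$ and $\cS=S(M,R)$. By \eqref{Cond}, the $\cT$-module $\cS$ has a finite set of generators $f_1,\dots,f_m$. Identify $\pi_1(\partial M)$ with $\Z^2$ by means of an oriented basis $\mu=(1,0)$, $\lambda=(0,1)$. When $M=E_K$, we take $\mu$ to be a meridian.

\subsection{A boundary character that does not extend}
For a primitive vector $v\in\Z^2$, let $e_v\in\cT$ be the simple closed curve of class $v$. Extend the notation to all vectors by $e_0=2$ and $e_{(n+1)v}=e_ve_{nv}-e_{(n-1)v}$ for $n\geq1$. Thus $e_{-v}=e_v$ for all $v$.

\begin{theorem}\cite{FG}
The elements $e_v$, for $v\in\Z^2/\pm1$, form an $R$-basis of $\cT$, and
\begin{equation}\label{Eq:FG}
e_ue_v=A^{\det(u,v)}e_{u+v}+A^{-\det(u,v)}e_{u-v}.
\end{equation}
\end{theorem}

The sign $\sigma(x,y)=(-1)^{x+y+xy}$ satisfies $\sigma(u)\sigma(v)=(-1)^{\det(u,v)}\sigma(u\pm v)$. By \eqref{Eq:FG}, there is therefore a morphism of $\C$-algebras
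$$
\theta:\cT\to\C[X^{\pm1},Y^{\pm1}],\qquad A\mapsto-1,\qquad e_{(x,y)}\mapsto\sigma(x,y)\,(X^xY^y+X^{-x}Y^{-y}).
$$
The images of the basis elements are linearly independent, so $\ker\theta=(A+1)\cT$. For $a,b\in\C^*$, consider the two-sided ideal
$$
\m_{a,b}=\{z\in\cT \mid \theta(z)(a,b)=0\}.
$$

At $A=-1$, the skein relations make the class of a link insensitive to crossing changes and to framing. Hence $\cS/(A+1)\cS=S_{-1}(M)$ is a commutative algebra under disjoint union, on which $z\in\cT$ acts as multiplication by $z\cdot\emptyset$. It follows that $\cS/\m_{a,b}\cS$ is a quotient algebra of $S_{-1}(M)$.

\begin{lemma}\label{Lem:Knot}
If $M=E_K$, then $\m_{1,i}\,\cS=\cS$, where $i=\sqrt{-1}$.
\end{lemma}

\begin{proof}
For $g\in\pi_1(E_K)$, let $t(g)\in\cS/\m_{1,i}\cS$ be minus the class of a knot freely homotopic to $g$. The function $t$ is invariant under conjugation, and the skein relations give
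$$
t(1)=2,\qquad t(gh)\,t(h)=t(gh^2)+t(g).
$$
Since $\m_{1,i}$ contains $e_{(1,0)}+2$, $e_{(0,1)}$ and $e_{(1,1)}$, we have $t(\mu)=2$ and $t(\lambda)=t(\mu\lambda)=0$.

Taking $h=\lambda$ or $h=\mu\lambda$, we get $t(gh^2)=-t(g)$ for all $g$. As $\mu$ and $\lambda$ commute,
$$
t(g\mu^2)=-t(g\mu^2\lambda^2)=t(g).
$$
Taking $h=\mu$ now gives $t(g\mu)=t(g)$ for all $g$. The same holds for any conjugate of $\mu$, because $t(gk\mu k^{-1})=t(k^{-1}gk\mu)=t(k^{-1}gk)=t(g)$. These conjugates generate the knot group, so $t$ is constant. Then $2=t(1)=t(\lambda)=0$, and the algebra $\cS/\m_{1,i}\cS$ is zero.
\end{proof}

The rest of this section uses the assumption $M=E_K$ only through this lemma.

\subsection{Annihilators of the generators}

\begin{lemma}\label{Lem:Ann}
Suppose that $\m_{a,b}\,\cS=\cS$ for some $a,b\in\C^*$. Then for each $j$ there is a non-zero $z_j\in\cT$ with $z_jf_j=0$.
\end{lemma}

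\begin{proof}
Let $\mathbf f$ be the column with entries $f_1,\dots,f_m$. By hypothesis, $\mathbf f=P\mathbf f$ for some $m\times m$ matrix $P$ with entries in $\m_{a,b}$. Put $Q=I-P$, so that $Q\mathbf f=0$.

The map $x\mapsto xQ$ is injective on rows $x\in\cT^m$. Indeed, the Laurent polynomial $\det\theta(Q)$ is non-zero, as its value at $(a,b)$ is $1$. So $xQ=0$ forces $\theta(x)=0$, that is, $x=(A+1)x'$. Since $\cT$ is free over $R$, we have $x'Q=0$ as well. Thus $x$ is divisible by every power of $A+1$, and $x=0$.

Let $\cT_n$ be the $R$-span of the $e_v$ with $v\in[-n,n]^2$. It is free of rank $d_n=2n^2+2n+1$, and $\cT_n\cT_k\subset\cT_{n+k}$ by \eqref{Eq:FG}. Fix $k$ such that $\cT_k$ contains the entries of $Q$, and consider the $R$-linear map
$$
\cT_n^{\,m}\oplus\cT_n\longrightarrow\cT_{n+k}^{\,m},\qquad (x,z)\longmapsto xQ-(0,\dots,0,z,0,\dots,0),
$$
with $z$ in position $j$. For large $n$ we have $(m+1)d_n>m\,d_{n+k}$, so the kernel contains some $(x,z)\neq(0,0)$. By the previous paragraph $z\neq0$, and $zf_j=xQ\mathbf f=0$.
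\end{proof}

\subsection{Finite generation after localisation}
For a non-zero $U\in R$, write $R_U=R[U^{-1}]$. The idea of the next proof is due to Detcherry \cite{Det}, and its use over $R_U$ to Kitaeff \cite[Proposition 2.5]{Kit}.

\begin{prop}\label{Prop:FG}
Suppose that each $f_j$ is killed by a non-zero $z_j\in\cT$. Then there is a non-zero $U\in R$ such that, for all but finitely many slopes $r$, the $R_U$-module $S(M(r),R_U)$ is finitely generated.
\end{prop}

\begin{proof}
Links in $M(r)$ can be pushed off the filling solid torus, so the images of the $e_wf_j$ span $S(M(r),R_U)$. It is therefore enough to treat one generator $f=f_j$, and then to multiply the polynomials $U$ obtained for the different generators. Write $[w]=[-w]$ for the image of $e_wf$.

Expand $z_j=\sum_{u\in V}c_ue_u$, where each $c_u$ is non-zero and $V\subset\Z^2$ contains at most one vector from each pair $\pm u$. We may assume that $V\neq\{0\}$, replacing $z_j$ by $e_{(1,0)}z_j$ otherwise. Let $U=\prod_{u\in V}c_u$, and exclude the slopes of the non-zero vectors $u\pm u'$ with $u,u'\in V$, the case $u=u'$ included.

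Let $\gamma$ be a primitive vector of any other slope $r$, and put $h(w)=\det(\gamma,w)$. Then $|h|$ is injective and not identically zero on $V$. Let $v\in V$ be the vector where it is largest, with the sign of $v$ chosen so that $d:=h(v)>0$.

If $h(w)>d$, expand $e_{w-v}z_jf=0$ by \eqref{Eq:FG}:
$$
\sum_{u\in V}c_u\Big(A^{\det(w-v,u)}\,[w-v+u]+A^{-\det(w-v,u)}\,[w-v-u]\Big)=0 .
$$
One term is $[w]$ multiplied by a unit of $R_U$. Every other term $[w']$ has $h(w)-2d\leq h(w')<h(w)$, hence $|h(w')|<h(w)$. By induction on $|h|$, all the $[w]$ lie in the span of those with $0\leq h(w)\leq d$.

In $M(r)$, the curve $\gamma$ is trivially framed and bounds a disc in the filling solid torus. So $e_\gamma e_wf$ has image $-(A^2+A^{-2})[w]$, which by \eqref{Eq:FG} reads
$$
A^{h(w)}[w+\gamma]+(A^2+A^{-2})[w]+A^{-h(w)}[w-\gamma]=0 .
$$
Each level set of $h$ is a coset $w_0+\Z\gamma$, and this recurrence expresses all the corresponding $[w]$ in terms of $[w_0]$ and $[w_0+\gamma]$. Thus $2(d+1)$ elements suffice.
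\end{proof}

\subsection{The proof of Theorem \ref{Thm:Main}}\label{SubSec:Proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} for $M=E_K$]
By Lemmas \ref{Lem:Knot} and \ref{Lem:Ann}, Proposition \ref{Prop:FG} applies. Let $r$ be a slope that it does not exclude. As $R_U$ is Noetherian, $S(M(r),R_U)$ is the cokernel of a matrix $D:R_U^{\,q}\to R_U^{\,p}$. For $\zeta\in\C^*$ with $U(\zeta)\neq0$, change of coefficients gives
\begin{align*}
\dim_{\Q(A)}S(M(r))&=\dim_{\C(A)}S(M(r),\C(A))=p-\operatorname{rank}D,\\
\dim_\C S_\zeta(M(r))&=p-\operatorname{rank}D(\zeta).
\end{align*}
Fix a non-zero minor of $D$ of the largest possible size (the empty minor $1$ if $D=0$). The two ranks agree unless $\zeta$ is one of its finitely many zeros.
\end{proof}

\section{Manifolds with torus boundary}\label{Sec:General}

\subsection{The general case}
Kitaeff states his theorem for knots and remarks that it holds for any $M$ with torus boundary. To cover this case we only need a substitute for Lemma \ref{Lem:Knot}. It comes from two classical facts.

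\begin{theorem}\cite{Bul}\label{Thm:Bul}
For every morphism of unital $\C$-algebras $\varphi:S_{-1}(M)\to\C$, there is a representation $\rho:\pi_1(M)\to SL_2(\C)$ such that $\varphi$ sends each knot freely homotopic to $g$ to $-\tr\rho(g)$.
\end{theorem}

The second is a weak form of the fact that underlies the definition of the $A$-polynomial \cite{CCGLS}. We include the standard duality argument.

\begin{lemma}\label{Lem:NotOnto}
The map $\Phi:\Hom(\pi_1(M),SL_2(\C))\to\C^2$, $\rho\mapsto(\tr\rho(\mu),\tr\rho(\lambda))$, is not onto.
\end{lemma}

\begin{proof}
The source is an algebraic set, hence a finite union of complex manifolds. If $\Phi$ is onto, Sard's theorem gives a point $\rho$ of one of these manifolds at which $d\Phi$ has rank $2$ and $\tr\rho(\mu)\neq\pm2$. We take cohomology with coefficients in $\mathfrak{sl}_2(\C)$ twisted by $\operatorname{Ad}\rho$. This local system is self-dual through the trace form.

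A tangent vector $\dot\rho$ defines a cocycle $u(g)=\dot\rho(g)\rho(g)^{-1}$, and
$$
d\Phi(\dot\rho)=\big(\tr(u(\mu)\rho(\mu)),\ \tr(u(\lambda)\rho(\lambda))\big).
$$
This vanishes if $u$ restricts to a coboundary on $\pi_1(\partial M)$. So the restriction $H^1(M)\to H^1(\partial M)$ has rank at least $2$.

On the other hand, $\rho(\mu)$ has distinct eigenvalues and commutes with $\rho(\lambda)$, so $H^0(\partial M)$ has dimension $1$. So does $H^2(\partial M)$ by duality, and $\dim H^1(\partial M)=2$ because the Euler characteristic is zero. By Poincar\'e--Lefschetz duality, the image of $H^1(M)$ has half the dimension of $H^1(\partial M)$. The restriction thus has rank $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} in general]
Choose $a,b\in\C^*$ such that $(a+a^{-1},b+b^{-1})$ is not a value of $\Phi$. The commutative algebra $\cS/\m_{a,b}\cS$ is spanned over $\C$ by $f_1,\dots,f_m$. If it were non-zero, it would therefore have a morphism to $\C$. This morphism would send the curves $\mu$ and $\lambda$ to $-(a+a^{-1})$ and $-(b+b^{-1})$, which Theorem \ref{Thm:Bul} rules out. Hence $\m_{a,b}\cS=\cS$. Lemma \ref{Lem:Ann}, Proposition \ref{Prop:FG} and the argument of Section \ref{SubSec:Proof} now apply without change.
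\end{proof}

\subsection{Comparison with \texorpdfstring{\cite{Kit}}{Kitaeff's proof}}
Both proofs find annihilators, deduce finite generation over $R_U$, and specialise $A$. Our last two steps are those of \cite{Kit}, which come from \cite{Det} and \cite{DKS}. We have only shortened them, using one leading term in place of a symmetric Newton polygon.

The real difference is in the first step, where Lemmas \ref{Lem:Knot} and \ref{Lem:Ann} replace \cite[Corollary 1.7]{BD}. That corollary is stronger than what is needed here, since it does not assume \eqref{Cond} and allows boundaries of higher genus. It rests on a theorem which contains Witten's finiteness conjecture, proved with Heegaard splittings, curve operators and an induction over a polytope of admissible colorings. Belletti \cite{Bel} has recently given a much shorter proof of that theorem, which still uses Heegaard splittings, Jones--Wenzl idempotents, fusion rules and Dehn--Thurston coordinates. Jordan and Romaidis \cite{JR} prove a related holonomicity theorem with $q$-analogues of $D$-modules. None of these tools is used above, and the finiteness of $\dim S(M(r))$ is obtained along the way.

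The ideas behind our two lemmas have antecedents. The comparison of annihilators in $\cT$ with boundary characters at $A=-1$ goes back to Frohman, Gelca and Lofaro \cite{FGL}, and was developed for the AJ conjecture in \cite{Le,LT}. Lemma \ref{Lem:Knot} is a trace version of the familiar fact that a representation of a knot group which kills the meridian is trivial. Lemma \ref{Lem:Ann} combines the determinant proof of Nakayama's lemma with the usual counting proof that a domain of polynomial growth satisfies the Ore condition (see \cite{KL}). Growth counts, in handlebodies and compression bodies, are also central to \cite{BD} and \cite{Bel}.

\end{document}
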